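\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\nG}{\nabla_\Gamma}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Conservation laws on singular moving hypersurfaces]{Scalar conservation laws on moving hypersurfaces with singularities and changes of topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

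\begin{abstract}
We solve scalar conservation laws on a moving hypersurface which may become singular and change its topology. Nothing is assumed about the singular set, or about the velocity and the flux near it. For all integrable initial values there is exactly one solution which gives up the largest possible mass to the singular set, and it depends contractively on the data in $L^1$. For fluxes of at most linear growth it is a Kruzhkov entropy solution. If in addition the singular times are countable, it is the only entropy solution, locally continuous in time, whose $L^1$-norm does not increase. Countability cannot be relaxed. At nondegenerate changes of topology we determine exactly when mass is conserved for all divergence free fluxes. Coalescence and round necks conserve mass, while a strongly eccentric neck can absorb it.
\end{abstract}
\maketitle

\section{Introduction}
Interfaces in applications seldom keep their topology. Drops coalesce, liquid threads pinch off and bubbles disappear. A substance carried by such an interface obeys a balance law on a surface with singular points, at which the velocity and the rate of compression may become infinite. If diffusion is neglected, the balance law is a nonlinear hyperbolic equation.

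Let $\Gamma(t)\subset\R^{n+1}$ be the smooth part of a hypersurface which moves with a given velocity $v$, and let $f$ be a tangential flux. With a dot for the material derivative, our problem is
\begin{equation}\label{pde}
\dot u+u\nG\cdot v+\nG\cdot f(\cdot,u)=0\ \text{ on }G=\bigcup_{0\le t<T}\Gamma(t)\times\{t\},\qquad u(\cdot,0)=u_0 .
\end{equation}
Dziuk, Kr\"oner and M\"uller \cite{DKM} proved existence and uniqueness of bounded entropy solutions when the $\Gamma(t)$ are diffeomorphic images of one closed surface and $f$ is divergence free with bounded derivatives. We remove the hypothesis on the geometry altogether, and we allow $u_0\in L^1$ and general fluxes.

In this generality the entropy inequalities do not determine the solution. We therefore attach to each solution $w$ the net mass $\A_w(t)$ which it has lost to the singular set before time $t$. Our main result (Theorems \ref{exist}, \ref{regular} and \ref{unique}) is that there is exactly one solution $u$ for which this mass is maximal. Every other solution $w$ satisfies
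\begin{equation}\label{main}
\|u(t)-w(t)\|_{L^1}\le\|u_0-w_0\|_{L^1}+\A_u(t)-\A_w(t).
\end{equation}
Two further results show when the selection principle can be replaced by something simpler. For fluxes of linear growth and countably many singular times it suffices to require that the $L^1$-norm does not increase (Theorem \ref{countable}). This fails for every uncountable compact set of singular times (Example \ref{cantor}). For nondegenerate changes of topology we find necessary and sufficient conditions for conservation of mass (Theorem \ref{morse}). For instance, a neck
\[
\lambda x_1^2+\lambda'x_2^2-\mu x_3^2=2(t_*-t),\qquad 0<\lambda\le\lambda',\quad\mu>0,
\]
conserves mass for all divergence free fluxes of bounded speed if and only if $\lambda'<4\lambda+\mu$. In that case Kruzhkov's inequalities, imposed across the singularity, single out the solution (Corollary \ref{plain}).

We recall the related literature. Kruzhkov's theory \cite{Kr} was carried over to closed manifolds in \cite{BL}, and to integrable data and geometries of limited regularity in \cite{LO}. The closest result to ours is that of Lengeler and M\"uller \cite{LM}. They treat a fixed closed manifold with a time dependent metric, bounded data and fluxes with nonzero divergence, and we use their theorem locally. Chen and Zhang \cite{CZ} add noise to the problem of \cite{DKM}, again for a flow of diffeomorphisms. Boundary value problems in the sense of \cite{BLN} are solved in noncylindrical Lipschitz domains in \cite{Ne}, and on manifolds and space-times with regular boundary in \cite{KMS,GL}. Ghoshal, Sylla and Venkatesh \cite{GSV} show that unbounded entropy solutions can fail to be unique even on the line. Changes of topology are treated for the heat equation in a bulk domain in \cite{OR}, and numerically for parabolic surface equations in \cite{SR}.

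Our proofs use doubling of variables \cite{Kr} with a measure as error term \cite{BP}, and measure-valued solutions \cite{Di}. The use of truncated entropies for integrable solutions goes back to \cite{BCW}. Selection by an extremal property is in the spirit of Dafermos' entropy rate criterion \cite{Da} and of flux maximization at a junction \cite{ACCG}. Exhaustion with absorption is a familiar construction for diffusion equations, see \cite{BSW}, and for data of one sign it converges by monotonicity. Here the identity \eqref{identity} replaces monotonicity, and it also replaces the gradient estimates of \cite{DKM}.

Section 2 fixes the setting and Section 3 the notion of solution. Approximate solutions are built in Section 4 and compared with arbitrary solutions in Section 5. Existence follows in Section 6 and uniqueness in Section 7. Section 8 deals with conservation of mass.

\section{Notations and basic relations for singular motions}

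\begin{assumptions}\label{ass}
Let $n\ge1$ and $0<T<\infty$. The set $G\subset\R^{n+1}\times[0,T)$ is a smooth oriented embedded manifold of dimension $n+1$ with boundary $G\cap\{t=0\}$, on which $t$ has no critical point. Its time slices are $\Gamma(t)$, and $\Gamma_0=\Gamma(0)$. The velocity $v:G\to\R^{n+1}$ is smooth, and $(v,1)$ is tangent to $G$. The flux $f=f(p,s)$ is smooth on $G\times\R$ and tangent to the slices, and $\nG\cdot f(\cdot,0)=0$.
\end{assumptions}

These assumptions hold throughout. Subtracting $f(\cdot,0)$, we may suppose that $f(\cdot,0)=0$. The set $G$ need not be closed: singular points are simply left out. For example, $G$ may be the set $\{\phi=0,\ \nabla_x\phi\ne0\}$ for any smooth $\phi$, or the regular part of an oriented weak mean curvature flow. We call a time $t_*\in[0,T)$ \emph{regular} if $G\cap\{|t-t_*|\le\delta\}$ is compact for some $\delta>0$, and \emph{singular} otherwise.

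We write $\int_G=\int_0^T\int_{\Gamma(t)}$ and $G_t=G\cap(\R^{n+1}\times[0,t))$, and $\|\cdot\|$ is the $L^1$-norm on a slice. A \emph{test function} is a Lipschitz function with compact support in $G$. It need not vanish on $\Gamma_0$. Suppressing the point $p\in G$, we define the space-time flux $F$, its divergence $d$ and Kruzhkov's flux $Q$ by
\begin{gather*}
F(s)\cdot\nabla\varphi=s\dot\varphi+f(\cdot,s)\cdot\nG\varphi,\qquad
d(s)=s\nG\cdot v+\nG\cdot f(\cdot,s),\\
Q(a,b)=\sign(a-b)\,(F(a)-F(b)),
\end{gather*}
with $\sign0=0$. For constant $k$ the transport theorem and the divergence theorem give
\begin{equation}\label{transport}
\int_G\big(F(k)\cdot\nabla\varphi+d(k)\varphi\big)+\int_{\Gamma_0}k\varphi=0 .
\end{equation}
Some statements use the following local growth condition, which the fluxes of \cite{DKM} satisfy:
\begin{equation}\label{growth}
|f(p,s)|+|\nG\cdot f(p,s)|\le C_K(1+|s|)\quad\text{on }K\times\R\text{ for each compact }K\subset G.
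\end{equation}
A \emph{material chart} is a chart $(y,t)$ of $G$ in which $y$ is constant along the trajectories of $v$. A function $w$ is \emph{locally continuous in time} if $t\mapsto w(t)$ is continuous in $L^1_{\rm loc}$ in every material chart.

\section{Definition of solutions}
Let $w\in L^1(G)$ and $w_0\in L^1(\Gamma_0)$. If $f(\cdot,w)$ is locally integrable, put
\begin{align*}
\W(w)[\varphi]&=\int_GF(w)\cdot\nabla\varphi+\int_{\Gamma_0}w_0\varphi,\\
E_k(w)[\varphi]&=\int_G\big(Q(w,k)\cdot\nabla\varphi-\sign(w-k)\,d(k)\varphi\big)+\int_{\Gamma_0}|w_0-k|\varphi .
\end{align*}
Inequalities between such functionals are meant on nonnegative test functions. A nonnegative functional is a Radon measure.

\begin{definition}
The function $w$ is a \emph{weak solution} with initial values $w_0$ if $\W(w)=0$, and an \emph{entropy solution} if $E_k(w)\ge0$ for all $k\in\R$.
\end{definition}

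This is Kruzhkov's condition, as in \cite{DKM}. It does not give uniqueness, even if it is imposed across the singular set.

\begin{example}
Let $f=0$ and $T=2$, and let $\Gamma(t)$ be the sphere of radius $r=|1-t|$ about $0$, moving radially. Put $w=r^{-n}$ for $t<1$ and $w=r^{-n}g(x/r)$ for $t>1$, where $g\ge0$ is any smooth function on $S^n$ with mean $1$. Then $w$ is a classical solution for $t\ne1$. For $\varphi\in C^1_c(\R^{n+1}\times[0,T))$ the integral $\int_{\Gamma(t)}|w-k|\varphi$ tends to $|S^n|\varphi(0,1)$ from both sides of $t=1$. So all these functions conserve mass and satisfy $E_k(w)[\varphi]=0$ for all such $\varphi$.
\end{example}

To treat all fluxes at once we subtract the entropy $|w|$ from Kruzhkov's entropies. Let
\[
\eta(a,k)=|a-k|-|a|,\qquad P(a,k)=Q(a,k)-Q(a,0).
\]
Both are independent of $a$ for $a\ge|k|$ and for $a\le-|k|$. Hence
\[
R_k(w)[\varphi]=\int_G\big(P(w,k)\cdot\nabla\varphi-\sign(w-k)\,d(k)\varphi\big)+\int_{\Gamma_0}\eta(w_0,k)\varphi
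\]
is defined for every $w\in L^1(G)$. It equals $E_k(w)-E_0(w)$ whenever the latter is defined.

\begin{definition}\label{gen}
A function $w\in L^1(G)$ is a \emph{generalized solution} with initial values $w_0\in L^1(\Gamma_0)$ if there is a Radon measure $\alpha\ge0$ on $G$ with $R_k(w)+\alpha\ge0$ for all $k$. The least such measure, which is the supremum of the measures $-R_k(w)$, is denoted by $\alpha_w$. The \emph{absorbed mass} is
\[
\A_w(t)=\|w_0\|-\|w(t)\|-\alpha_w(G_t)\in[-\infty,\infty).
\]
A generalized solution $u$ is \emph{absorbing} if $\A_u\ge\A_w$ almost everywhere in $(0,T)$ for every generalized solution $w$ with the same initial values.
\end{definition}

The class of generalized solutions is deliberately wide. It contains, for example, solutions of \eqref{pde} with source terms. Theorem \ref{regular} will show in which sense the absorbing solution solves \eqref{pde} itself. We also use $R_k$, $\alpha_w$ and $\A_w$ when $w$ is replaced by a Young measure $\pi=(\pi_p)_{p\in G}$ with $\int_G\langle\pi,|s|\rangle<\infty$. Every expression in $w(p)$ is then averaged with respect to $\pi_p$.

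\begin{lemma}\label{alpha}
Every entropy solution $w$ is a generalized solution, and $\alpha_w\le E_0(w)$. If \eqref{growth} holds, or if $w$ and $w_0$ are locally bounded, then $w$ is a weak solution and $\alpha_w=E_0(w)$.
\end{lemma}
\begin{proof}
The first claim is clear. For $k>0$ we get from \eqref{transport}
\begin{equation}\label{largek}
E_{\pm k}(w)[\varphi]=\mp\W(w)[\varphi]+2\int_{\{\pm w>k\}}Q(w,\pm k)\cdot\nabla\varphi+2\int_{\Gamma_0}(\pm w_0-k)_+\varphi+r,
\end{equation}
where $|r|\le2\int_{\{\pm w\ge k\}}|d(\pm k)\varphi|$. Under either hypothesis $E_{\pm k}(w)\to\mp\W(w)$ as $k\to\infty$. Thus $\W(w)=0$, and $\alpha_w\ge E_0(w)-E_k(w)\to E_0(w)$.
\end{proof}

So $\alpha_w$ records the cancellation of positive and negative mass inside $G$, and $\A_w$ is the rest of the decrease of $\|w\|$. For a nonnegative entropy solution as in the second part of the lemma we have $\alpha_w=0$ and $\A_w(t)=\int_{\Gamma_0}w_0-\int_{\Gamma(t)}w$.

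\section{The truncated problem}
We use the following results of \cite[Sections 3--5]{LM}. Consider \eqref{pde} on a closed oriented manifold with a smooth time dependent metric, and let $f$ be smooth with bounded derivatives and $f(\cdot,0)=0$. Then bounded initial values have a unique bounded entropy solution. The solutions are ordered like their data, contract in $L^1$ and satisfy $\|u(t)\|_{L^\infty}\le e^{Ct}\|u_0\|_{L^\infty}$. For data of bounded variation they are Lipschitz in time with values in $L^1$. By contraction they are continuous in time for all bounded data.

\begin{lemma}\label{local}
Let $K\subset G$ be compact and $M>0$. There is $\tau>0$ with the following property. For every $t_0$, every function on $\Gamma(t_0)$ which is bounded by $M$ and vanishes outside $K$ is the initial value of a bounded, compactly supported entropy solution on $[t_0,t_0+\tau]\cap[0,T)$. These solutions are continuous in time and ordered like their data.
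\end{lemma}
\begin{proof}
By compactness it suffices to consider $t_0$ near a time $t_*$ at which $K$ has a nonempty slice. Choose compact smooth domains $N_1\Subset N_2\Subset N_3\subset\Gamma(t_*)$ such that this slice lies in the interior of $N_1$. For a short interval $I$ around $t_*$, the flow of $v$ identifies $N_3\times I$ with a part of $G$, and $K\cap\{t\in I\}\subset N_1\times I$.

Extend the metrics from $N_2$ to the double of $N_3$. Multiply $f$ by a cut-off function which is $1$ on $N_2\times[-2M,2M]$ and has compact support in $\operatorname{int}N_3\times\R$. Now apply \cite{LM}. For a short time, independent of the datum, the solution is bounded by $2M$. The entropy inequality with $k=0$ shows that its support moves with bounded speed, so it stays in the interior of $N_2$. During this time the modifications have no effect.
\end{proof}

Choose compact sets $K_j\subset\operatorname{int}K_{j+1}$ which exhaust $G$, and put
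\[
\Pi_ja=\mathbf 1_{K_j}\max\{-j,\min\{a,j\}\}.
\]
Let $\tau_j$ belong to $K_j$ and $M=j$, and let $t_i=i\tau_j$. Given $u_0\in L^1(\Gamma_0)$, start from $u_{0j}=\Pi_ju_0$, solve up to $t_1$, apply $\Pi_j$, solve up to $t_2$, and so on. This defines a bounded function $u_j$ with compact support in $G$, which we take left continuous in time. The mass removed is described by the measure
\[
\kappa_j[\varphi]=\sum_{i\ge1}\int_{\Gamma(t_i)}|u_j(t_i)-\Pi_ju_j(t_i)|\,\varphi .
\]
We set $\alpha_j=E_0(u_j)-\kappa_j$.

\begin{lemma}\label{approx}
On $G$ we have $\alpha_j\ge0$ and $E_k(u_j)\ge-\kappa_j$ for all $k$. In the interior of $K_j$,
\begin{equation}\label{inner}
R_k(u_j)+\alpha_j=E_k(u_j)-\kappa_j\ge0\qquad\text{for }|k|\le j.
\end{equation}
For every $t$,
\begin{equation}\label{balance}
\Big|\int_{\Gamma(t)}u_j-\int_{\Gamma_0}u_{0j}\Big|\le\kappa_j(G_t)=\|u_{0j}\|-\|u_j(t)\|-\alpha_j(G_t).
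\end{equation}
\end{lemma}
\begin{proof}
Let $a_i=u_j(t_i)$. Adding the entropy inequalities of the time steps gives
\[
E_k(u_j)[\varphi]\ge\sum_{i\ge1}\int_{\Gamma(t_i)}\big(|a_i-k|-|\Pi_ja_i-k|\big)\varphi .
\]
The bracket is at least $-|a_i-\Pi_ja_i|$. It equals $|a_i-\Pi_ja_i|$ if $k=0$, and also on $K_j$ if $|k|\le j$. For \eqref{balance} test $\W(u_j)$ and $E_0(u_j)=\alpha_j+\kappa_j$ with functions which depend only on $t$ near the support of $u_j$, and use left continuity.
\end{proof}

\section{The comparison estimate}

\begin{lemma}\label{key}
Let $w$ be a generalized solution, possibly measure-valued. Let $z$ be bounded with compact support in $G$, and let $z(t)\to z_0$ in $L^1$ as $t\to0$. Assume that $E_k(z)\ge-\kappa$ for all $k$, with a finite measure $\kappa\ge0$. Then
\begin{equation}\label{D}
D[\varphi]=\int_GP(w,z)\cdot\nabla\varphi+\int_{\Gamma_0}\eta(w_0,z_0)\varphi+(\alpha_w+\kappa)[\varphi]
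\end{equation}
is a nonnegative measure, and for almost every $t$
\begin{equation}\label{identity}
\|w(t)-z(t)\|+D(G_t)=\|w_0-z_0\|+\kappa(G_t)-\A_w(t).
\end{equation}
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_w$ and let $M>\|z\|_{L^\infty}$. Truncating $w$ and $w_0$ at $\pm M$ changes neither the integrals in \eqref{D} nor $R_k(w)$ for $|k|<M$. To prove $D\ge0$ we may therefore assume that $w$ and $w_0$ are bounded, and that $E_k(w)\ge E_0(w)-\alpha$ for $|k|<M$. We may also assume that $\varphi\ge0$ is smooth and supported in a material chart.

Let $\hat Q$ and $\hat d$ be the coordinate expressions of $Q$ and $d$, multiplied by the area density. For constant $a,b$ we then have $\dv_p\hat Q(p,a,b)=\sign(a-b)(\hat d(p,a)-\hat d(p,b))$. Let $\rho_\eps$ be a mollifier of radius $\eps$ on $\R^{n+1}$ with support in $\{t>0\}$. Put $\psi(p,q)=\varphi(p)\rho_\eps(q-p)$ and
\[
I_\eps=\int E_{z(q)}(w)[\psi(\cdot,q)]\,dq+\int E_{w(p)}(z)[\psi(p,\cdot)]\,dp .
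\]
Since $\int\psi(p,q)\,dq=\varphi(p)$, the hypotheses give
\begin{equation}\label{lower}
\liminf_{\eps\to0}I_\eps\ge(E_0(w)-\alpha-\kappa)[\varphi].
\end{equation}
The second integral in $I_\eps$ has no initial term. The initial term of the first tends to $\int_{\Gamma_0}|w_0-z_0|\varphi$. In the other terms we replace $\hat d(p,z(q))$ by $\hat d(q,z(q))$, at a cost $O(\eps)$. They then add up to
\[
\iint\Big(\hat Q(p,w(p),z(q))\cdot\nabla\varphi(p)\,\rho_\eps(q-p)+\varphi(p)H_\eps(p,q,w(p),z(q))\Big)\,dq\,dp,
\]
where
\[
H_\eps(p,q,a,b)=\dv_q\big[(\hat Q(q,a,b)-\hat Q(p,a,b))\,\rho_\eps(q-p)\big].
\]
The function $H_\eps$ is Lipschitz in $b$ with constant $C\eps^{-n-1}$, and $\int H_\eps\,dq=0$ for fixed $a,b$. Replacing $z(q)$ by $z(p)$ thus removes $H_\eps$, with an error at most
\[
C\eps^{-n-1}\iint_{|p-q|<\eps}|z(q)-z(p)|\,dq\,dp\longrightarrow0 .
\]
Hence $I_\eps\to\int_GQ(w,z)\cdot\nabla\varphi+\int_{\Gamma_0}|w_0-z_0|\varphi$. Since $d(0)=0$, inequality \eqref{lower} now says that $D[\varphi]\ge0$. We never compared values of $w$ at different points, so the argument applies to Young measures as well.

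Next take $\varphi=\zeta\theta(t)$, where the test function $\zeta$ is $1$ near the support of $z$. Outside this support $P(w,z)$ and $\eta(w,z)$ vanish. For almost every $t$ we obtain
\[
\int_{\Gamma(t)}\eta(w,z)+\int_{G_t}\zeta\,dD=\int_{\Gamma_0}\eta(w_0,z_0)+\int_{G_t}\zeta\,d(\alpha_w+\kappa).
\]
Letting $\zeta$ increase to $1$ gives \eqref{identity}.
\end{proof}

If $w$ is an entropy solution, then $\alpha_w\le E_0(w)$, and $D\ge0$ yields the usual inequality
\begin{equation}\label{kato}
\int_GQ(w,z)\cdot\nabla\varphi+\int_{\Gamma_0}|w_0-z_0|\varphi+\kappa[\varphi]\ge0 .
\end{equation}
Its proof was local. So let $w$ be a weak solution and an entropy solution in an open set $U\subset G\cap\{t>0\}$, and let $z\in C^1(U)$. Denote the left-hand side of the equation \eqref{pde} for $z$ by $\mathcal Lz$. Then \eqref{kato} holds in $U$ with $\kappa=|\mathcal Lz|$. Adding or subtracting the equations for $w$ and $z$, we get
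\begin{equation}\label{compare}
\int_{\{\pm(w-z)>0\}}Q(w,z)\cdot\nabla\varphi+\int_U(\mp\mathcal Lz)_+\varphi\ge0
\end{equation}
for test functions $\varphi\ge0$ with support in $U$.

\section{Existence of the absorbing solution}

\begin{theorem}\label{exist}
Let Assumptions \ref{ass} hold and let $u_0\in L^1(\Gamma_0)$. Then there is an absorbing solution $u$. For every generalized solution $w$, with any initial values $w_0\in L^1(\Gamma_0)$, inequality \eqref{main} holds for almost every $t$. Outside a null set of times, $\A_u$ is nondecreasing and
\begin{equation}\label{mass}
\Big|\int_{\Gamma(t)}u-\int_{\Gamma_0}u_0\Big|\le\A_u(t).
\end{equation}
\end{theorem}
\begin{proof}
We have $u_{0j}\to u_0$ in $L^1(\Gamma_0)$. By \eqref{balance}, the $u_j$ are bounded in $L^1(G)$ and $\alpha_j(G)\le\|u_0\|$. Along a subsequence, $u_j$ generates a Young measure $\pi$ of probability measures, and $\alpha_j$ converges on test functions to a measure $\alpha$.

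The integrands of $R_k$ are locally bounded. So we can pass to the limit in \eqref{inner} if $\pi_p(\{k\})=0$ for almost every $p$. This excludes only countably many $k$, and for those we average the limits from above and below. Thus $\pi$ is a generalized solution with initial values $u_0$, and $\alpha_\pi\le\alpha$.

Lower semicontinuity of the last two terms in \eqref{balance} gives
\begin{equation}\label{fatou}
\limsup_{j\to\infty}\int_0^T\kappa_j(G_t)\,dt\le\int_0^T\A_\pi(t)\,dt .
\end{equation}
On the other hand, Lemma \ref{key} for $\pi$ and $z=u_j$ provides measures $D_j\ge0$ with
\begin{equation}\label{self}
\int_{\Gamma(t)}\langle\pi,|s-u_j|\rangle+D_j(G_t)=\|u_0-u_{0j}\|+\kappa_j(G_t)-\A_\pi(t).
\end{equation}
Both terms on the left are nonnegative. By \eqref{fatou} they tend to zero in $L^1(0,T)$. Put $u=\langle\pi,s\rangle$. Jensen's inequality shows that $u_j\to u$ in $L^1(G)$, and therefore $\pi=\delta_u$. Moreover
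\begin{equation}\label{limits}
\kappa_j(G_t)\to\A_u(t)\ \text{ in }L^1(0,T),\qquad D_j(G_t)\to0\ \text{ for every }t<T.
\end{equation}
This gives the monotonicity of $\A_u$ and, with \eqref{balance}, the estimate \eqref{mass}. Finally apply \eqref{identity} to $w$ and $z=u_j$, drop $D$ and let $j\to\infty$. The result is \eqref{main}. For $w_0=u_0$ it shows that $\A_u\ge\A_w$.
\end{proof}

\begin{theorem}\label{regular}
Let $u$ be the solution from Theorem \ref{exist}.
\begin{itemize}
\item[(a)] It is an entropy solution in every open set $U\subset G$ in which $u$ and $u_0$ are bounded.
\item[(b)] If \eqref{growth} holds, then $u$ is an entropy solution and a weak solution in all of $G$. It has a representative which is locally continuous in time, with $u(0)=u_0$. For this representative $\|u(t)\|$ is nonincreasing and $\A_u(t)$ is nondecreasing on $[0,T)$.
\end{itemize}
\end{theorem}
\begin{proof}
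(a) Choose $k$ with $|u|,|u_0|\le k-1$ in $U$, and let $\varphi\ge0$ have support in $U$. Let $\tilde u_j$ be the truncation of $u_j$ at $\pm k$. In $U$ we have $Q(u,u_j)=Q(u,\tilde u_j)+Q(u_j,\tilde u_j)$. The first summand tends to zero in $L^1_{\rm loc}$. By \eqref{largek} and \eqref{inner},
\[
\int_GQ(u_j,\tilde u_j)\cdot\nabla\varphi=\tfrac12\big(E_k(u_j)+E_{-k}(u_j)\big)[\varphi]+o(1)\ge o(1).
\]
Hence \eqref{D} gives $D_j[\varphi]\ge(\alpha_u-E_0(u))[\varphi]+o(1)$. From \eqref{limits} we conclude that $E_0(u)\ge\alpha_u$ in $U$. Thus $E_l(u)\ge R_l(u)+\alpha_u\ge0$ in $U$ for every $l\in\R$.

(b) By \eqref{growth}, $F(u_j)\to F(u)$ in $L^1_{\rm loc}(G)$. So $E_k(u)\ge0$ follows from \eqref{inner}, where exceptional values of $k$ are treated as before. By Lemma \ref{alpha}, $u$ is a weak solution and
\[
\lim_j(\alpha_j+\kappa_j)=E_0(u)=\alpha_u\le\alpha=\lim_j\alpha_j .
\]
Therefore $\kappa_j\to0$ on compact subsets of $G$. For a test function $0\le\zeta\le1$ and almost every $t$, \eqref{kato} gives
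\[
\int_{\Gamma(t)}\zeta|u-u_j|\le\|u_0-u_{0j}\|+\int_G|Q(u,u_j)\cdot\nabla\zeta|+\kappa_j[\zeta]\longrightarrow0 .
\]
By left continuity, $\zeta u_j(t)$ is a Cauchy sequence in $L^1$, uniformly for all $t$. Its jumps in time are bounded by $\kappa_j[\zeta]$. So the limit $u(t)$ is locally continuous in time.

The inequality contained in \eqref{self} can be written as
\[
\int_{\Gamma(t)}\eta(u,u_j)\le\int_{\Gamma_0}\eta(u_0,u_{0j})+(\alpha_u+\kappa_j)(G_t).
\]
Both sides are left continuous, so it holds for every $t$. Fatou's lemma gives $\|u(t)\|\le\liminf\|u_j(t)\|<\infty$, and hence
\[
\|u(t)-u_j(t)\|\le\|u_0-u_{0j}\|+\kappa_j(G_t)-\A_u(t).
\]
Since $G_t$ is open in $G$, \eqref{balance} gives $\limsup\kappa_j(G_t)\le\A_u(t)$. Thus $u_j(t)\to u(t)$ in $L^1(\Gamma(t))$ and $\kappa_j(G_t)\to\A_u(t)$ for every $t$. Both monotonicity statements now follow from \eqref{balance}.
\end{proof}

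If \eqref{growth} fails, then near points where $u$ is unbounded we claim only the inequalities of Definition \ref{gen}.

\section{Uniqueness and stability}

\begin{theorem}\label{unique}
Under Assumptions \ref{ass} the absorbing solution is unique. The whole sequence $u_j$ converges to it in $L^1(G)$, for every choice of $K_j$ and $\tau_j$. Two absorbing solutions satisfy
\[
\|u(t)-\bar u(t)\|+|\A_u(t)-\A_{\bar u}(t)|\le\|u_0-\bar u_0\|\quad\text{for almost every }t,
\]
and $u_0\le\bar u_0$ implies $u\le\bar u$.
\end{theorem}
\begin{proof}
If $w$ is absorbing and $w_0=u_0$, then $\A_w\ge\A_u$, and \eqref{main} gives $w=u$. Every subsequence of $u_j$ has a further subsequence which converges to an absorbing solution, so the whole sequence converges. For the estimate apply \eqref{main} to $(u,\bar u)$ and to $(\bar u,u)$. Ordered data give ordered $u_j$, by Lemma \ref{local} and the monotonicity of $\Pi_j$.
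\end{proof}

\begin{remark}\label{consistent}
Suppose that all times in $[0,t_1]$ are regular and that $w$ is a bounded entropy solution on this interval, with initial values $u_0$. For large $j$ the operator $\Pi_j$ does not change $w$. So \eqref{kato} shows, step by step, that $u_j=w$ up to time $t_1$. Hence $u=w$ there. In particular, in the setting of \cite{DKM} we recover the solution found in that paper.
\end{remark}

\begin{theorem}\label{countable}
Assume \eqref{growth}, and assume that the set of singular times is countable. Let $w$ be an entropy solution which is locally continuous in time, with $w(0)=u_0$. Then $w$ is the absorbing solution if and only if $\|w(t)\|$ is nonincreasing on $[0,T)$.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{regular}(b). For the other put $\delta(t)=\|w(t)-u(t)\|$. This is the supremum of the continuous functions $\int_{\Gamma(t)}\zeta|w-u|$ over test functions $0\le\zeta\le1$. So $\delta$ is lower semicontinuous. Monotonicity of the norm gives
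\[
\limsup_{s\downarrow t}\int_{\Gamma(s)}(1-\zeta)|w|\le\int_{\Gamma(t)}(1-\zeta)|w|,
\]
and the same holds for $u$. The right-hand side can be made arbitrarily small, so $\delta$ is right continuous. Near a regular time we may test \eqref{kato} for $z=u_j$ with functions of $t$. As $\kappa_j\to0$ locally, $\delta$ is nonincreasing there.

Suppose that $\delta(t_1)>0$. For $0<y<\delta(t_1)$ let $s_y=\sup\{s\le t_1:\delta(s)\le y\}$. Lower semicontinuity gives $\delta(s_y)\le y$, so $s_y<t_1$. Since $\delta>y$ on $(s_y,t_1]$, right continuity gives $\delta(s_y)=y$, and $s_y$ must be singular. We have found uncountably many singular times, a contradiction.
\end{proof}

The hypothesis on the singular times is optimal, even for $f=0$.

\begin{example}\label{cantor}
Let $S\subset(0,T)$ be compact and uncountable. There is a continuous nondecreasing function $m$ from $\R$ onto $[0,1]$ which is locally constant outside $S$. Take two fixed disjoint circles of length $L>T$, labelled $\pm$, with arc length $x\in[0,L)$. Remove $\{x=0\}\times S$ from the space-time track of each. With a probability density $\rho\in C_c^\infty(1,2)$ define, for $0<x<L$,
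\[
M_\pm(x,t)=x\pm\int m(t\pm x\theta)\rho(\theta)\,d\theta,\qquad w=\partial_xM_\pm\ge1,\qquad v=-\frac{\partial_tM_\pm}{\partial_xM_\pm}\,\partial_x .
\]
We have $w=1$ and $v=0$ for $x>T$, and also near $(0,t)$ if $t\notin S$. So $w$ and $v$ are smooth on $G$, and $w$ is a classical solution for $f=0$. Its masses on the two circles are $L+1-m(t)$ and $L+m(t)$. Hence $\|w(t)\|$ is constant. But $w\ne u$, because the construction of $u$ acts on each circle separately and the norm of $u$ increases on neither.
\end{example}

\section{Conservation of mass at changes of topology}
In this section the closure of $G$ is a compact smooth manifold with boundary in $\{t=0\}\cup\{t=T\}$. On it $t$ is a Morse function without critical points on the boundary. The set $G$ is obtained by removing the critical points and the final slice. We assume that $v$ is normal to $\Gamma(t)$ and that $\nG\cdot f(\cdot,s)=0$ for all $s$. As before, $u$ is the absorbing solution.

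Near a critical point, which we place at $(0,t_*)$, the surfaces are given by
\[
h(x)=\tau,\qquad \tau=t_*-t,\qquad h(x)=\tfrac12x\cdot Bx+O(|x|^3).
\]
Here $h$ is smooth and $B=\operatorname{diag}(b_0,\dots,b_n)$ is invertible. If $B$ is negative definite, a new component is born and no condition is needed. Otherwise let $\lambda=b_0$ be the smallest positive eigenvalue. Let $-\mu$ be the smallest eigenvalue, and put $\sigma=\tr B-\lambda+\mu$. We consider the two conditions
\begin{gather}
\sum_{b_i\notin(0,2\lambda)}(b_i-2\lambda)<0,\label{C1}\\
\mu>0\quad\text{and}\quad\sigma\le\min_{0<\theta\le1}\Big(\frac{n\lambda}{\theta}+\mu\theta\Big).\label{C2}
\end{gather}

\begin{theorem}\label{morse}
\begin{itemize}
\item[(a)] Let $\partial_sf$ be bounded, and let \eqref{C1} hold at each critical point where $B$ is not negative definite. Then $\A_u=0$, and hence $\int_{\Gamma(t)}u=\int_{\Gamma_0}u_0$, for all $u_0\in L^1(\Gamma_0)$ and almost every $t$.
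\item[(b)] If \eqref{C2} holds at each of these points, the same is true without any bound on $f$.
\item[(c)] Suppose that \eqref{C2} fails at a critical point of the first singular time $t_*$. Then there is a linear divergence free flux for which the solution with $u_0=1$ has $\A_u(t)>0$ and $\|u(t)\|<\|u_0\|$ for $t\ge t_*$. If \eqref{C1} fails there, such a flux exists with $\partial_sf$ bounded.
\end{itemize}
\end{theorem}

Both conditions fail if $B$ is positive definite, that is, if a component vanishes. Both hold if $B$ is indefinite and its positive eigenvalues coincide. This covers all reconnections of curves, the coalescence of two sheets and all round necks. The fluxes in (c) are smooth on $G\times\R$, but we claim no bound on their spatial derivatives near the singular point.

\begin{cor}\label{plain}
In the situation of Theorem \ref{morse}(a), $u$ is the only function $w$ with essentially bounded $\|w(t)\|$ and initial values $u_0$ such that $E_k(w)[\varphi]\ge0$ for all $k$ and all nonnegative $\varphi\in C^1_c(\R^{n+1}\times[0,T))$.
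\end{cor}

We write $c=-\nG\cdot v$ for the rate of compression. Near a critical point we use $x$ as coordinate on $G$. The measure on $G$ is then $|\nabla h|\,dx$, and with $\nu=\nabla h/|\nabla h|$ we have
\begin{equation}\label{geometry}
v=-\frac{\nabla h}{|\nabla h|^2},\qquad c=\frac{\Delta h-\nu\cdot D^2h\,\nu}{|\nabla h|^2},\qquad|c|\le\frac{C}{|x|^2}.
\end{equation}
By the Morse lemma, the area of $\Gamma(t)\cap\{|x|<r\}$ is at most $Cr^n$, uniformly in $t$.

\subsection{Reduction to uniform integrability}
Put $\Psi(t,k)=\int_{\Gamma(t)}(|u|-k)_+$. Along a subsequence we have $u_j(t)\to u(t)$ in $L^1$ and $\kappa_j(G_t)\to\A_u(t)$ for all $t$ in a set of full measure which contains $0$. In the proofs of (a) and (b), the times $t,t_0,t_1,t_2$ are taken from this set.

\begin{lemma}\label{reduce}
If $[t_0,t_1]$ contains no singular time and $k=k(t)>0$ is continuous and piecewise $C^1$, then
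\begin{equation}\label{level}
\Psi(t_1,k(t_1))+\A_u(t_1)-\A_u(t_0)\le\Psi(t_0,k(t_0))+2\int_{t_0}^{t_1}\!\int_{\Gamma(t)}(ck-k')_+ .
\end{equation}
Moreover $\A_u=0$, provided that at every singular time
\begin{equation}\label{UI}
\lim_{k\to\infty}\ \limsup_{t\uparrow t_*}\Psi(t,k)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $j>\max k$ be so large that $K_j$ contains the slices in question. On each time step apply \eqref{compare} to $u_j$ and $z=\pm k$, for which $\mathcal Lz=\pm(k'-ck)$. Each application of $\Pi_j$ lowers $\int(|u_j|-k)_+$ by exactly the mass removed. Summing and letting $j\to\infty$ gives \eqref{level}. The choice $k=k_0e^{Ct}$ with $k_0\to\infty$ shows that $\A_u$ is constant between singular times, and zero before the first one.

Now let $t_1<t_*<t_2$, let $k>0$ be constant and let $0\le\zeta\le1$ be a test function. Note that $\eta(a,k)+\eta(a,-k)=2k-2\min\{|a|,k\}$. Testing $R_k(u)+R_{-k}(u)+2\alpha_u\ge0$ with $\zeta$ on $(t_1,t_2)$ gives, for almost all $t_1,t_2$,
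\[
\int_{\Gamma(t_1)}\zeta\min\{|u|,k\}\le\|u(t_2)\|+\alpha_u(G_{t_2}\setminus G_{t_1})+C_{k,\zeta}(t_2-t_1).
\]
Hence
\[
\A_u(t_2)-\A_u(t_1)\le\Psi(t_1,k)+k\int_{\Gamma(t_1)}(1-\zeta)+C_{k,\zeta}(t_2-t_1).
\]
Let $t_1,t_2\to t_*$, then $\zeta\uparrow1$, and then $k\to\infty$. By the area bound and \eqref{UI}, $\A_u$ does not jump at $t_*$.
\end{proof}

\subsection{Fluxes of bounded speed}
\begin{proof}[Proof of Theorem \ref{morse}(a)]
The idea is that only a thin cusp can send mass to the critical point, and that a barrier bounds the mass in this cusp. Let $|\partial_sf|\le L$. Then \eqref{growth} holds. By \eqref{compare}, if a $C^1$ function $k\ge0$ satisfies $\dot k-ck\ge L|\nG k|$ on the support of a test function $\varphi\ge0$ which vanishes near $t=0$, then
\begin{equation}\label{barrier}
\int_G(|u|-k)_+\big(\dot\varphi+L|\nG\varphi|\big)\ge0 .
\end{equation}
A point with negative definite $B$ plays no role before $t_*$. So fix a critical point at which \eqref{C1} holds. Write $x=(x^+,x^-)$ according to the signs of the $b_i$. For functions $g(x)$, \eqref{geometry} gives
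\begin{equation}\label{deriv}
|\nabla h|^2\big(\dot g-L|\nG g|\big)\ge-Bx\cdot\nabla g-C_0|x|^2|\nabla g| .
\end{equation}

\emph{The cusp.} Let $\ell=|x^-|-C_0\lambda^{-1}|x^+|^2$. Near $0$ we have $|\nabla\ell|\le2$ and
\[
-Bx\cdot\nabla\ell\ge\min_i|b_i|\,|x^-|+2C_0|x^+|^2 .
\]
By \eqref{deriv}, $\dot\ell\ge L|\nG\ell|$ in a small ball $|x|\le r$. Hence $\psi=g(\ell)$ satisfies $\dot\psi+L|\nG\psi|\le0$ for every nonincreasing Lipschitz function $g$. Let $\Omega=\{\ell\le0,\ 0<|x|\le r\}$. On $\Omega$ the quantities $h$, $|\nabla h|^2$ and $|x^+|^2$ are comparable to $|x|^2$.

\emph{The barrier.} Let $n^-$ be the number of negative eigenvalues. For $b_i>0$ put $a_i=\min\{b_i,2\lambda-\eps\}$. By \eqref{C1} we can fix $\eps\in(0,\lambda)$ and $\beta>0$ such that
\[
\tr B<\beta<\sum_{b_i>0}a_i+2\lambda n^-=:\beta^* .
\]
Define $N\ge0$ by $N^{4\lambda}=\sum_{b_i>0}|x_i|^{4\lambda/a_i}$, and let $k=|\nabla h|N^{-\beta}$. We have $Bx\cdot\nabla N\ge N$ and $|\nabla N|\le CN^{1-2\lambda+\eps}$, and on $\Omega$ also $|x|\le CN^\lambda$. From \eqref{geometry} we get $|\nabla h|^2\big((\log|\nabla h|)^{\displaystyle\cdot}-c\big)=-\Delta h$. After decreasing $r$ we thus have on $\Omega$
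\[
\frac{|\nabla h|^2}{k}\big(\dot k-ck-L|\nG k|\big)\ge\beta-\tr B-C(|x|+N^\eps)\ge0 .
\]
The set $\Omega\cap\{N\le s\}$ has Lebesgue measure at most $Cs^{\beta^*}$. Therefore
\[
\int_0^\infty\Big(\int_{\Gamma(t_*-\tau)\cap\Omega}k\Big)\frac{d\tau}{\tau}=\int_\Omega\frac{|\nabla h|^2}{h}N^{-\beta}\,dx<\infty .
\]
So $\int_{\Gamma(t_1)\cap\Omega}k\to0$ along a sequence $t_1\uparrow t_*$.

\emph{Conclusion.} Let $0\le\chi\le1$ be a cut-off function with support in $|x|<r$ and $\chi=1$ near $0$. Apply \eqref{barrier} to the barrier $Mk$, $M>0$, and to $\chi g(\ell)$ on a time interval $(t_0,t_1)$. Let $g$ increase to $\mathbf 1_{(-\infty,0)}$. This gives
\[
\int_{\Gamma(t_1)\cap\Omega}\chi(|u|-Mk)_+\le\int_{\Gamma(t_0)\cap\Omega}(|u|-Mk)_++C(t_*-t_0)\|u_0\| .
\]
Let $t_1\uparrow t_*$ along the above sequence, then $M\to\infty$, and then $t_0\uparrow t_*$. We find that $\liminf_{t_1\uparrow t_*}\int_{\Gamma(t_1)\cap\Omega}\chi|u|=0$.

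Now use \eqref{barrier} with the barrier $0$, and with $g=1$ on $(-\infty,\delta]$ and $g=0$ on $[2\delta,\infty)$. For $t_1<t<t_*$ we get
\[
\int_{\Gamma(t)\cap\{\ell\le\delta\}}\chi|u|\le\int_{\Gamma(t_1)\cap\{\ell\le2\delta\}}\chi|u|+C(t_*-t_1)\|u_0\| .
\]
The right-hand side is made arbitrarily small by choosing first $t_1$ and then $\delta$. Since $\{\ell\le\delta\}$ is a neighbourhood of $0$, no mass accumulates at the critical point. Away from the critical points $u$ is continuous in time. This proves \eqref{UI}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plain}]
The integrals converge, because $|v|\le C|t-t_*|^{-1/2}$ near $t_*$ and $c\in L^1(G)$. We have just seen that $u$ does not accumulate at a critical point as $t\uparrow t_*$. For $t\downarrow t_*$ this follows from the monotonicity of the norm, as in the proof of Theorem \ref{countable}. So $t\mapsto\int_{\Gamma(t)}|u-k|\varphi$ is continuous, and the entropy inequalities on the regular intervals add up to $E_k(u)[\varphi]\ge0$.

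Conversely, let $w$ be as in the statement. Then $E_0(w)$ is a nonnegative measure on the closure of $G$ in $\{t<T\}$. Its mass before time $t$ is $\|u_0\|-\|w(t)\|$ for almost every $t$, and its restriction to $G$ is $\alpha_w$. Hence $\A_w\ge0=\A_u$, and \eqref{main} gives $w=u$.
\end{proof}

\subsection{Arbitrary fluxes}
Put $x=\sqrt\tau\,y$. The function $h(\sqrt\tau\,y)/\tau$ is smooth in $(y,\sqrt\tau)$ up to $\tau=0$. So on bounded sets the rescaled surfaces $\Sigma_\tau$ and the function $\tau c$ depend smoothly on $\sqrt\tau$. Their limits are $\Sigma=\{y\cdot By=2\}$ and
\[
c_B=\tfrac12(\nu\cdot B^{-1}\nu)(\tr B-\nu\cdot B\nu),\qquad\nu=By/|By| .
\]
Let $B$ be indefinite. Then $(b_i-\lambda)(b_i+\mu)/b_i\ge0$ for all $i$. With $\theta=\lambda\,\nu\cdot B^{-1}\nu\in(0,1]$ this gives $\nu\cdot B\nu\ge\lambda-\mu+\mu\theta$, and so $c_B\le\theta(\sigma-\mu\theta)/(2\lambda)$. Equality holds in the plane spanned by eigenvectors for $\lambda$ and $-\mu$, where $\theta$ takes all values in $(0,1]$. Therefore
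\begin{equation}\label{equiv}
\eqref{C2}\quad\Longleftrightarrow\quad\sup_\Sigma c_B\le n/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{morse}(b)]
Fix a singular time $t_*$ and a time $t_0=t_*-\tau_0$ shortly before it. We have $\tau|c|\le C|y|^{-2}$ near the critical points, and $c$ is bounded elsewhere. So \eqref{equiv} implies
\[
c\le\frac n{2\tau}+\frac{C_1}{\sqrt\tau}\quad\text{on }\Gamma(t_*-\tau),\qquad0<\tau\le\tau_0 .
\]
For $0<\eps<1/4$ let $\omega(\eps)$ be $\eps$ plus the area of $\{c_B\ge n/2-\eps\}\subset\Sigma$, summed over the critical points at time $t_*$. Every component of $\Sigma$ is unbounded, and $c_B$ is real analytic and tends to zero at infinity. Hence $\{c_B=n/2\}$ is a null set, and $\omega(\eps)\to0$ as $\eps\to0$. Choose $\tau_1<\tau_0$ such that $C_1\sqrt{\tau_1}\le\eps$ and such that, for $\tau\le\tau_1$, the set $\{\tau c>n/2-\eps\}\subset\Gamma(t_*-\tau)$ has area at most $\omega(\eps)\tau^{n/2}$.

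For small $\delta>0$ define the increasing function $k$ by $k(t_0)=k_0$ and
\[
\frac{k'}k=\begin{cases}n/(2\tau)+C_1/\sqrt\tau,&\tau_1<\tau\le\tau_0,\\ (n/2-\eps)/\tau,&\delta<\tau\le\tau_1,\\ 1/\delta,&0\le\tau\le\delta.\end{cases}
\]
Let $C_2=k_0\tau_0^{n/2}e^{2C_1\sqrt{\tau_0}}$. We estimate the double integral in \eqref{level} on the three ranges. On the first it vanishes. On the second, $k\le C_2\tau^{-n/2}(\tau/\tau_1)^\eps$ and $c-k'/k\le2\eps/\tau$, so the contribution is at most $2C_2\omega(\eps)$. On the third, $k\le eC_2\delta^{-n/2}(\delta/\tau_1)^\eps$, and by \eqref{geometry}
\[
\int_{t_*-\delta}^{t_*}\int_{\Gamma(t)}(c-1/\delta)_+\le C\int_{|x|\le C\sqrt\delta}\frac{dx}{|x|}\le C\delta^{n/2}.
\]
For $t_0<t<t_*$ we obtain
\[
\Psi(t,k(t_*))\le\Psi(t_0,k_0)+4C_2\omega(\eps)+CC_2(\delta/\tau_1)^\eps .
\]
Here $k(t_*)$ is finite. Choosing first $k_0$ large, then $\eps$ small and then $\delta$ small proves \eqref{UI}.
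\end{proof}

\subsection{Fluxes which lose mass}
\begin{proof}[Proof of Theorem \ref{morse}(c)]
We construct a smooth divergence free tangent field $V$ on $G$ such that an open set of trajectories of $v+V$ tends to the critical point, and we take $f=sV$. By Remark \ref{consistent}, $u$ is the positive classical solution before $t_*$. So $\alpha_u(G_{t_*})=0$, and these trajectories carry a fixed mass $m_0>0$. Local continuity gives $\|u(t_*)\|\le\|u_0\|-m_0$, and Theorem \ref{regular}(b) yields the claim. If $B$ is positive definite, $V=0$ will do. From now on $B$ is indefinite.

Take charts $\xi\mapsto Y(\xi,\sqrt\tau)$ of $\Sigma_\tau$, smooth up to $\tau=0$, with area density $J$. The trajectories of $v$ satisfy $\tau\,d\xi/dt=W(\xi,\sqrt\tau)$ with a smooth field $W$. Split $\xi=(\xi',\xi'')$ and $W=(W',W'')$, where $\xi''\in\R^m$ and $m\ge2$. In the following formulas $\xi'$ and $\tau$ are parameters, and divergences are taken in $\xi''$. Put
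\[
\varrho=\frac1J\int_0^1\theta^{m-1}\dv(JW'')(\theta\xi'')\,d\theta,\qquad X=J(\varrho\,\xi''-W'').
\]
Then $\dv X=0$. Hence $X_i=\sum_l\partial_lA_{il}$ with the antisymmetric matrix
\[
A_{il}=\int_0^1\theta^{m-2}\big(X_i(\theta\xi'')\xi''_l-X_l(\theta\xi'')\xi''_i\big)\,d\theta .
\]
Let $\chi(\xi,\tau)$ be a cut-off function supported where $\xi$ and $\tau$ are small, and set
\[
Z=\big(0,J^{-1}\dv(\chi A)\big),\qquad V=\tau^{-1/2}D_\xi Y\,Z .
\]
The field $V$ is divergence free. Its support approaches the slice $t=t_*$ only at the critical point, so its extension by zero is smooth on $G$. In regions where $\chi=1$, the trajectories of $v+V$ satisfy
\begin{equation}\label{ode}
\tau\frac{d\xi'}{dt}=W',\qquad\tau\frac{d\xi''}{dt}=\varrho\,\xi'' .
\end{equation}

Suppose that \eqref{C2} fails. Then $n\ge2$, since $\sigma=0$ for $n=1$. By \eqref{equiv} we can centre the chart at a point with $c_B>n/2$. Take $\xi''=\xi$. The area element of $\Gamma(t)$ is $\tau^{n/2}J\,d\xi$, so $J^{-1}\dv(JW)=n/2-c_B$ at $\tau=0$. Thus $\varrho<0$ for small $\xi$ and $\tau$. Let $\chi=1$ near $(\xi,\tau)=0$. Then a small ball in the $\xi$-variable is forward invariant, and all trajectories in it tend to the critical point.

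Suppose that \eqref{C1} fails. Use the coordinates $\xi_i=x_i/x_0$, $i=1,\dots,n$, near the positive $x_0$-axis. By \eqref{geometry},
\begin{equation}\label{W}
W_i(\xi,0)=-\frac{(b_i-\lambda)\xi_i}{|BY|^2},\qquad|BY|^2=2\lambda+\sum_ib_i(b_i-\lambda)Y_i^2\quad\text{at }\tau=0.
\end{equation}
Let $\xi''$ consist of the $\xi_i$ with $b_i\notin(0,2\lambda)$. One of these eigenvalues is negative and their mean is at least $2\lambda$, so $m\ge2$. Let $\hat\xi$ consist of the components of $\xi'$ with $b_i>\lambda$. Choose $\chi$ as a product of cut-off functions in $\xi'$, in $\tau$ and in $\xi''/\sqrt\tau$, the last being $1$ for $|\xi''|\le\sqrt\tau$. On the support of $\chi$ we have $|X|\le C\sqrt\tau$ and $|A|\le C\tau$. Hence $|Z|\le C\sqrt\tau$, and $V$ is bounded.

At $\xi''=0$ and $\tau=0$, \eqref{W} gives $\varrho\le-\lambda/|BY|^2\le-\frac12+C|\hat\xi|$. As long as $\xi'$ is small and $|\xi''|<\sqrt\tau$, equations \eqref{ode} and \eqref{W} therefore imply, with some $c_0>0$,
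\[
\tau\frac{d|\xi'|}{dt}\le C\sqrt\tau,\qquad
\tau\frac{d|\hat\xi|}{dt}\le-c_0|\hat\xi|+C\sqrt\tau,\qquad
\tau\frac d{dt}\log\frac{|\xi''|}{\sqrt\tau}\le C(|\hat\xi|+\sqrt\tau).
\]
Start at a small $\tau_0$ with $|\xi|<\sqrt{\tau_0}/2$. The first two inequalities give $|\xi'|\le C\sqrt{\tau_0}$ and $\int|\hat\xi|\,dt/\tau\le C\sqrt{\tau_0}$. The third then gives $|\xi''|/\sqrt\tau\le\frac12e^{C\sqrt{\tau_0}}<1$. So these trajectories never leave the region, and they tend to the critical point.
\end{proof}

\end{document}
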